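\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\newtheorem{q}{Question}
\renewcommand{\refname}{Bibliography}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
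\newcommand{\fk}{\mathfrak k}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Higher Albanese maps of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex quasi-projective variety. Rogov proved that its higher Albanese tower stabilises at the second step if $\alb^s$ is dominant for some $s\ge3$. We remove the dominance hypothesis. Let $\delta$ be the codimension of the image of $X$ in its quadratic Albanese variety; it does not exceed the codimension of $\alb^s(X)$ for any $s\ge2$. We show that for $r\ge3$ the $r$-th lower central quotient of $\pi_1(X)$ has rank at most that of the corresponding quotient of a surface group of genus $\delta+1$. We also show that, above the second step, the tower comes from a variety of dimension at most $\delta$. Both bounds are attained for every $\delta$. The case $\delta=0$ extends Rogov's theorem to the optimal range $s\ge2$.

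As an application, if $\pi_1(X)$ is nilpotent, its rational nilpotency class is bounded in terms of $\delta$ alone. It is at most two when $\delta\le1$, and this fails for $\delta=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher Albanese manifolds}

Let $X$ be a normal quasi-projective variety over $\C$. Write $\g(X)$ for the Lie algebra of the rational Malcev completion of $\pi_1(X)$, and $\g=\gamma_1\g\supseteq\gamma_2\g\supseteq\ldots$ for its lower central series. The quotient $\g^s=\g/\gamma_{s+1}\g$ is the Lie algebra of a unipotent group $\G^s$, in which $\pi_1(X)$ maps onto a lattice $\G^s_{\Z}$. Using the mixed Hodge structure on $\g^s$, Hain and Zucker \cite{HZ} defined complex manifolds and holomorphic maps
\[
\alb^s\colon X\longrightarrow \Alb^s(X)=\G^s_{\Z}\backslash\G^s(\C)/F^0\G^s .
\]
For $s=1$ this is the classical Albanese map. The manifolds form a tower of principal bundles $\Alb^r(X)\to\Alb^{r-1}(X)$. The fibre of the $r$-th bundle has a free abelian fundamental group of rank
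\[
\varphi_r(X):=\dim\gamma_r\g/\gamma_{r+1}\g=\operatorname{rank}\,\gamma_r\pi_1(X)/\gamma_{r+1}\pi_1(X),
\]
and it is a point exactly when $\varphi_r(X)=0$.

Rogov \cite{Rog1} showed that the tower is definable in an o-minimal structure. He deduced \cite[Theorem B]{Rog1} that if $\alb^s$ is dominant for some $s\ge3$, then $\Alb^2(X)\to\Alb(X)$ is a $(\C^\times)^k$-bundle and $\varphi_r(X)=0$ for all $r\ge3$. He obtained the same conclusion when $\Alb^s(X)$ is definably algebraic, by reduction to the dominant case. Later he proved the vanishing of the $\varphi_r$ when some $\Alb^s(X)$, $s\ge3$, merely has the homotopy type of a normal variety \cite{Rog2}.

These results were motivated by Campana's question whether a nilpotent $\pi_1(X)$ must be virtually two-step nilpotent \cite{Cam,AC}. Cao, Deng, Hacon and P\u aun \cite{CDHP} gave a positive answer when $X$ is smooth and $\alb^1$ is dominant and $\pi_1$-exact. Jiang and Li \cite{JL} showed that smooth special varieties have virtually two-step nilpotent fundamental groups, proving along the way that $\alb^2$ is dominant on a finite cover. In general the answer is negative, as shown by Polevoy and Rogov \cite{PR}.

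Thus the dominance hypothesis cannot simply be omitted from Rogov's theorem. We ask instead how large the tower can be when the image of $X$ has a given codimension.

\subsection{Main results}

Between $\Alb^2(X)$ and $\Alb(X)$ lies an algebraic variety $Q(X)$, a torus torsor over an abelian variety, which receives a morphism $a\colon X\to Q(X)$ (Section \ref{quad sec}). It is a Hodge-theoretic version of the \emph{quadratic Albanese variety} of Betts \cite{Bet}. Put
\[
\delta(X):=\dim Q(X)-\dim a(X).
\]
Since $\Alb^s(X)\to Q(X)$ is a fibre bundle, we have
\begin{equation}\label{delta}
\delta(X)\le\dim\Alb^s(X)-\dim\alb^s(X)\qquad\text{for every } s\ge2 .
\end{equation}
Let $\Sigma_g$ be a smooth projective curve of genus $g$. The numbers $\varphi_r(\Sigma_g)$ are determined by the identity $\prod_{r\ge1}(1-t^r)^{\varphi_r(\Sigma_g)}=1-2gt+t^2$ \cite{Lab}.

\begin{mainthm}\label{A}
Let $X$ be a normal quasi-projective variety and $\delta=\delta(X)$. Then
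\[
\varphi_r(X)\le\varphi_r(\Sigma_{\delta+1})\qquad\text{for every } r\ge3 .
\]
For each value of $\delta$ there is a variety for which equality holds for all $r$.
\end{mainthm}

For instance, $\varphi_3(X)\le\frac83\,\delta(\delta+1)(\delta+2)$. The bound involves neither the dimension nor the first Betti number of $X$. Since $\pi_1(\Sigma_1)$ is abelian, the stabilisation in Rogov's theorem follows from the case $\delta=0$.

The proof begins with the following geometric statement. The quotients of $Q(X)$ that appear in it are defined in subsection \ref{quot subsec}; they generalise quotients of a semiabelian variety by connected subgroups.

\begin{mainthm}\label{B}
Let $X$ be a normal quasi-projective variety. There is a quotient $Q(X)\to Q'$ such that the normalisation $Z$ of the closure of the image of $X$ in $Q'$ has the following properties:
\begin{itemize}
\item[(i)] $Q(Z)=Q'$ and $\dim Z\le\delta(Z)\le\delta(X)$;
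\item[(ii)] $\gamma_r\g(X)\to\gamma_r\g(Z)$ is an isomorphism for every $r\ge3$;
\item[(iii)] for every $s\ge2$ the map
\[
\Alb^s(X)\longrightarrow\Alb^s(Z)\times_{Q(Z)}Q(X)
\]
is a finite unramified covering.
\end{itemize}
\end{mainthm}

The bound $\dim Z\le\delta(X)$ is also optimal for every value of $\delta(X)$ (Example \ref{sharp ex}). When $Z$ is a point we obtain Rogov's conclusion under a much weaker hypothesis.

\begin{maincor}\label{C}
Suppose that, for every positive-dimensional quotient $Q'$ of $Q(X)$, the image of $X$ in $Q'$ has dimension greater than $\frac12\dim Q'$. Then $\Alb^r(X)=Q(X)$ for all $r\ge2$, and $Q(X)\to\Alb(X)$ is a principal $(\C^\times)^k$-bundle. This applies in particular if $\alb^s$ is dominant for some $s\ge2$.
\end{maincor}

An elliptic curve with one puncture has a non-abelian free fundamental group. It shows that one can allow neither $s=1$ nor images of exactly half the dimension.

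Finally, Campana's question has a positive answer if the number two is replaced by a function of the codimension.

\begin{maincor}\label{D}
There is a function $c\colon\Z_{\ge0}\to\Z$ with $c(0)=c(1)=2$ such that, whenever $\g(X)$ is nilpotent, its class is at most $c(\delta(X))$. In particular, a nilpotent $\pi_1(X)$ is virtually at most $c(\delta(X))$-step nilpotent. Every such function satisfies $c(2)\ge3$.
\end{maincor}

The last assertion comes from computing $\delta$ for the Polevoy--Rogov surface. Our argument does not give explicit values of $c(\delta)$ for $\delta\ge2$.

Let us describe the ideas. Comparing Malcev completions through $H^2$ is the method of Stallings, used in this context in \cite{Cam,AC}. Here it shows that the tower above $Q(X)$ is caused by logarithmic $2$-forms that vanish on $X$. An isotropic subspace of a symplectic space has at most half its dimension, and the Ax--Schanuel theorem converts this inequality into one about algebraic quotients of $Q(X)$. This gives Theorem \ref{B}, which is in the spirit of the Barth--Lefschetz theorems for abelian varieties \cite{Deb}.

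For Theorem \ref{A} we imitate Castelnuovo's method of linear sections. A subvariety of codimension $\delta$ in an abelian variety meets a generic analytic subgroup of dimension $\delta+1$ in a transcendental curve. We show that this curve behaves, as far as $\g(X)$ is concerned, like a hyperplane section of genus $\delta+1$. The idea that leaves of holomorphic $1$-forms satisfy Lefschetz theorems is due to Simpson \cite{Sim}, although we use a different argument.

\subsection{Organisation of the paper}

Section \ref{prelim sec} states the results that we quote. In Section \ref{quad sec} we construct $Q(X)$ and give a criterion for a morphism to induce an isomorphism of Malcev completions. Theorem \ref{B} and Corollary \ref{C} are proved in Section \ref{red sec}, Theorem \ref{A} in Section \ref{size sec}, and Corollary \ref{D} in Section \ref{nilp sec}. Section \ref{conclusion} lists open questions.

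\medskip
\textbf{Conventions.} Varieties are irreducible and quasi-projective over $\C$. A \emph{germ} is a small connected, simply connected piece of a complex submanifold. Ideals in pronilpotent Lie algebras are closed, and the cohomology of such algebras is continuous. We write $\Gr_k$ for $\Gr^W_k$.

\section{Preliminaries}\label{prelim sec}

\subsection{Mixed Hodge theory}\label{hodge subsec}

Let $X$ be a normal variety. We use the following results of Morgan and Hain \cite{Mor,Hai87}. For the second see \cite{CH} and \cite[Section 5]{Hai97}; for normal varieties see also \cite{ADH}.
\begin{itemize}
\item[(H1)] The algebra $\g(X)$ is, functorially, an inverse limit of nilpotent Lie algebras in the category of graded polarisable mixed $\Q$-Hodge structures. Its abelianisation $H_1(X,\Q)$ has Hodge types among $(-1,0)$, $(0,-1)$, $(-1,-1)$.
\item[(H2)] The natural map $H^k(\g(X))\to H^k(X,\Q)$ is a morphism of mixed Hodge structures, bijective for $k=1$ and injective for $k=2$.
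\end{itemize}
By (H1), $\gamma_r\g\subseteq W_{-r}\g$, and all Hodge types $(p,q)$ of $\g$ have $p,q\le0$. By (H2), the dual of $\gamma_2\g/\gamma_3\g$ is the kernel of the cup product $\Lambda^2H^1(X)\to H^2(X)$. We write $I^{p,q}$ for the pieces of the Deligne splitting, which is compatible with morphisms and tensor products.

A \emph{logarithmic $k$-form} on a smooth variety $S$ is a global section of $\Omega^k(\log)$ on a normal crossings compactification. Such forms are closed, and taking cohomology classes identifies them with $F^kH^k(S,\C)$ \cite{Del}.

\begin{lemma}\label{F2}
Let $W^\circ$ be a smooth dense open subset of a variety $W$. Then $F^2H^2(W,\C)\to H^2(W^\circ,\C)$ is injective.
\end{lemma}
\begin{proof}
Extend a resolution $W_0\to W$ to a proper hypercover $W_\bullet$ by smooth schemes \cite{Del}. The kernel of $H^2(W)\to H^2(W_0)$ is an extension of subquotients of $H^1(W_1)$ and $H^0(W_2)$, so it has $F^2=0$. A logarithmic form on $W_0$ is determined by its restriction to a dense open subset.
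\end{proof}

We also use some standard topological facts. A dense open subset of a normal variety induces a surjection on $\pi_1$. A dominant morphism of normal varieties has image of finite index on $\pi_1$, so it is surjective on $\g$. Malcev completion is right exact.

\subsection{Higher Albanese maps}\label{alb subsec}

Let $D^s(X)=\G^s(\C)/F^0\G^s$ be the universal cover of $\Alb^s(X)$; it is an algebraic variety. For smooth $X$, the map $\alb^s$ lifts to the period map of an admissible unipotent variation of mixed Hodge structure whose algebraic monodromy group is $\G^s$ \cite{HZ}. For normal $X$ it is obtained by extension from the smooth locus \cite[Section 4.3]{Rog1}. By Griffiths transversality, its lifts are tangent to the invariant distribution $F^{-1}\g^s/F^0\g^s$ on $D^s(X)$. Moving the base point along a path preserves the weight filtration, and replaces the Hodge filtration by a conjugate under $\G^s(\C)$.

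Let $S\subseteq X$ be a smooth locally closed subvariety, and let $\mathbf M\subseteq\G^s(X)$ be the image of $\G^s(S)$. By functoriality, a lift of $\alb^s|_S$ factors through an equivariant algebraic surjection from $D^s(S)$ onto an $\mathbf M(\C)$-orbit in $D^s(X)$.

\subsection{Functional transcendence}

We need the Ax--Schanuel theorem for variations of mixed Hodge structure, in the case of the Hain--Zucker variation. Its relevance to higher Albanese maps was pointed out by Hast \cite{Has}.

\begin{thrm}[Gao--Klingler \cite{GK}, Chiu \cite{Chi}]\label{AS}
Let $S$ be a smooth variety and $L\subseteq S$ a Zariski dense germ. Then the Zariski closure in $S\times D^s(S)$ of the graph of a lift of $\alb^s|_L$ has dimension at least $\dim L+\dim D^s(S)$.
\end{thrm}

\begin{cor}\label{AS cor}
If moreover $L$ has codimension $c$ in $S$, then:
\begin{itemize}
\item[(i)] the Zariski closure of the image of $L$ in $D^s(S)$, or in any equivariant algebraic quotient of $D^s(S)$, has codimension at most $c$;
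\item[(ii)] the logarithmic $1$-forms on $S$ that restrict to zero on $L$ form a space of dimension at most $c$.
\end{itemize}
\end{cor}
\begin{proof}
The graph lies in the product of $S$ and the closure of the image. This gives (i) for $D^s(S)$. The statement passes to quotients, since an equivariant map of homogeneous spaces has equidimensional fibres. Item (ii) follows from the case $s=1$.
\end{proof}

Zariski dense germs will be supplied by the following result.

\begin{thrm}[Bonnet \cite{Bon}]\label{bonnet}
For an algebraic foliation on a smooth variety $S$, there is a dominant rational map $S\dashrightarrow B$ such that the leaf and the fibre through a very general point have the same Zariski closure.
\end{thrm}

\section{The quadratic Albanese variety}\label{quad sec}

\subsection{Construction}

Let $X$ be a normal variety and $\g=\g(X)$. The polarisable Hodge structure $\Gr_{-2}\g$ splits uniquely as $U\oplus U^{\tr}$, where $U$ is the space of rational classes of type $(-1,-1)$. Let $\fk=\fk(X)\subseteq W_{-2}\g$ be the preimage of $U^{\tr}$. It is an ideal, and (H1) gives
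\[
\gamma_3\g\subseteq W_{-3}\g\subseteq\fk\subseteq\gamma_2\g .
\]
Put $\p=\p(X):=\g/\fk$. Then $W_{-2}\p=U$ is central and contains $[\p,\p]$. Let $\mathbf P$ be the unipotent group of $\p$, and $\Gamma\subset\mathbf P(\Q)$ the image of $\pi_1(X)$.

\begin{df}
We set $Q(X):=\Gamma\backslash\mathbf P(\C)/F^0\mathbf P$. The map $a\colon X\to Q(X)$ is the composition of $\alb^2$ with the projection.
\end{df}

The torus $T=(\Gamma\cap\exp U)\backslash\exp U_\C$ acts freely on $Q=Q(X)$, and the quotient is the abelian part $A$ of $\Alb(X)$. By GAGA, $Q\to A$ is an algebraic $T$-torsor.

\begin{lemma}
The map $a$ is a morphism of algebraic varieties.
\end{lemma}
\begin{proof}
Let $\overline X$ be a normal crossings compactification of $X_{\reg}$. The map to $A$ extends to $\overline X$. Near a point where the boundary is $z_1\cdots z_k=0$, the meridians therefore map to $\pi_1(T)$ and define cocharacters $\nu_1,\ldots,\nu_k$ of $T$. By admissibility, the untwisted period map $\prod_i\nu_i(z_i)^{-1}\cdot a(z)$ extends holomorphically across the boundary. So $a$ is a meromorphic section of the pull-back of the torsor to $\overline X$, and hence is algebraic on $X_{\reg}$. A holomorphic rational map on a normal variety is a morphism.
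\end{proof}

\subsection{Quotients}\label{quot subsec}

A \emph{Hodge ideal} is a rational ideal $\m\subseteq\p$ that is a mixed Hodge substructure. Replacing $\p$ by $\p/\m$ and $\Gamma$ by its image, we get another torus torsor $Q_\m$ over an abelian variety. We call the $Q_\m$ the \emph{quotients} of $Q$. For example, $Q_U=A$ and $Q_{[\p,\p]}=\Alb(X)$. The projection $Q\to Q_\m$ is a fibre bundle with connected fibres. It is an equivariant map of torsors, so it is algebraic by GAGA. Let $Y_\m$ be the closure of the image of $X$ in $Q_\m$; its codimension is at most $\delta(X)$.

For reasons of type, $\fa:=I^{-1,0}\oplus I^{-1,-1}$ is an abelian ideal of $\p_\C$, complementary to $F^0\p=I^{0,-1}$. Hence the universal cover of $Q$ is the vector space $\fa$, on which $\mathbf P(\C)$ acts by affine maps. The orbits of $\exp\m_\C$ are the translates of $\fa_\m:=\fa\cap\m_\C$. They cover the fibres of $Q\to Q_\m$, with deck group $\Gamma_\m=\Gamma\cap\exp\m$.

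\begin{lemma}\label{constant}
A logarithmic form on a fibre of $Q\to Q_\m$ lifts to a form with constant coefficients on $y+\fa_\m$.
\end{lemma}
\begin{proof}
The subtorus of $T$ with Lie algebra $(U\cap\m)_\C$ acts on the fibre and acts trivially on its cohomology. So it preserves logarithmic forms, and the coefficients of the lift are holomorphic functions on $(y+\fa_\m)/(U\cap\m)_\C$.

On this affine space $\Gamma_\m$ acts through a cocompact lattice of translations. The linear part of the action of an element on $y+\fa_\m$ depends polynomially on the corresponding lattice vector. The coefficients therefore have polynomial growth, and so are polynomials. A polynomial form invariant under $\Gamma_\m$ is invariant under its Zariski closure $\exp\m_\C$, which contains all translations by $\fa_\m$.
\end{proof}

\begin{lemma}\label{fibres}
Let $X\dashrightarrow B$ be a dominant rational map with irreducible general fibres. Let $S$ be a general fibre of its restriction to a sufficiently small smooth open subset. Then the image $\m$ of $\g(S)\to\p$ is a Hodge ideal, and $\dim Y_\m\le\dim B$.
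\end{lemma}
\begin{proof}
On a suitable open subset $X^\circ$ the map is a topological fibre bundle. The image of $\pi_1(S)$ is then a normal subgroup of $\pi_1(X^\circ)$, independent of $S$. As $\pi_1(X^\circ)$ surjects onto $\Gamma$, the subalgebra $\m$ is an ideal. It is a mixed Hodge substructure when the base point lies in $S$. Being invariant under conjugation, it is one for every base point. By subsection \ref{alb subsec}, each general fibre $S$ maps to a point of $Q_\m$, which gives the inequality.
\end{proof}

\subsection{A criterion for isomorphism}

\begin{prop}\label{criterion}
Let $f\colon X\to W$ be a morphism of normal varieties. Suppose that:
\begin{itemize}
\item[(i)] $f_*\colon\g(X)\to\g(W)$ is surjective, and its kernel lies in $\fk(X)$;
\item[(ii)] $f$ restricts to a map $X^\circ\to W^\circ$ of smooth dense open subsets, and pull-back by this map is injective on logarithmic $2$-forms.
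\end{itemize}
Then $f_*$ is an isomorphism.
\end{prop}
\begin{proof}
Put $\fj=\ker f_*$ and $E=\fj/[\g,\fj]$. Since $\fj\subseteq\gamma_2\g$, the five-term exact sequence and (H2) give an inclusion of mixed Hodge structures
\[
E^*=\ker\bigl(H^2(\g(W))\to H^2(\g(X))\bigr)\subseteq\ker\bigl(H^2(W)\to H^2(X)\bigr).
\]
By (ii) and Lemma \ref{F2}, $F^2E^*=0$. By Hodge symmetry, all types $(p,q)$ of $E$ have $p,q\ge-1$. The weights of $E$ are at most $-2$, so $E$ is pure of type $(-1,-1)$.

As $[\g,\fj]\subseteq W_{-3}\g$, we have $\Gr_{-2}\fj=E$. This subspace of $\Gr_{-2}\g$ lies in $U$ because of its type, and in $U^{\tr}$ because $\fj\subseteq\fk$. Hence $E=0$. Since $\g$ is pronilpotent, $\fj=0$.
\end{proof}

\section{Reduction to small dimension}\label{red sec}

\subsection{The choice of the quotient}

For a Hodge ideal $\m$ put
\[
\varepsilon(\m):=\dim Q_\m-2\dim Y_\m=\codim Y_\m-\dim Y_\m .
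\]
Among the ideals on which $\varepsilon$ attains its maximum, choose a minimal one and call it $\h$. Thus
\begin{equation}\label{minimal}
\m\subseteq\h\ \text{ and }\ \varepsilon(\m)\ge\varepsilon(\h)\quad\Longrightarrow\quad\m=\h .
\end{equation}
Since $\varepsilon(\h)\ge\varepsilon(\p)=0$, we have
\begin{equation}\label{half}
\dim Y_\h\le\codim Y_\h\le\delta(X).
\end{equation}
Writing $\varepsilon(\m)=2\codim Y_\m-\dim Q_\m$, we also get
\begin{equation}\label{reduced}
\codim Y_\m<\codim Y_\h\qquad\text{whenever }\m\supsetneq\h .
\end{equation}

Let $Z$ be the normalisation of $Y_\h$, and put $W:=Z\times_{Q_\h}Q$. The projection $W\to Z$ is smooth with connected fibres $W_z$, so $W$ is a normal variety. There is a natural morphism $f\colon X\to W$. Let $W^\circ\subseteq Q$ be the preimage of the smooth locus of $Y_\h$, viewed as an open subset of $W$, and let $X^\circ=X_{\reg}\cap f^{-1}(W^\circ)$.

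\begin{lemma}\label{full}
Let $S$ be a component of a general fibre of $X^\circ\to Z$. Then the image of $\g(S)\to\p$ is $\h$.
\end{lemma}
\begin{proof}
The image $\m$ lies in $\h$, since $S$ maps to a fibre of $Q\to Q_\h$. Apply Lemma \ref{fibres} to a variety $B$ whose function field is the algebraic closure of $\C(Z)$ in $\C(X)$. It shows that $\m$ is a Hodge ideal with $\dim Y_\m\le\dim Y_\h$. So $\varepsilon(\m)\ge\varepsilon(\h)$, and \eqref{minimal} applies.
\end{proof}

\subsection{Logarithmic 2-forms}

\begin{prop}\label{two forms}
A logarithmic $2$-form $\sigma$ on $W^\circ$ whose pull-back to $X^\circ$ vanishes is zero.
\end{prop}
\begin{proof}
\textbf{Step 1.} \textit{The form vanishes on a general fibre $W_z$.} By Lemma \ref{constant}, $\sigma|_{W_z}$ is given by a constant alternating form on $\fa_\h$. Let $K_z\subseteq\fa_\h$ be its kernel. Over a dense open subset of $Z$ these kernels form an algebraic foliation, whose leaves are covered by translates of the spaces $K_z$. Let $\mathcal F$ be its pull-back to a dense open subset of $X^\circ$.

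Let $X\dashrightarrow B$ be the map given by Theorem \ref{bonnet} for $\mathcal F$. At a very general point $x$, lying over $z\in Z$, the germ $L$ of the leaf is Zariski dense in the fibre $S$. The map to $Z$ is constant on $L$, hence on $S$. So the Hodge ideal $\m$ attached to $S$ by Lemma \ref{fibres} lies in $\h$. Put
\[
\rho:=\dim\fa_\m/(\fa_\m\cap K_z).
\]
A lift of $a(L)$ lies in the subspace $y+(\fa_\m\cap K_z)$ of an orbit $y+\fa_\m$. Corollary \ref{AS cor}(i) gives $\dim S-\dim L\ge\rho$.

The differential of $f$ embeds $T_{X/Z,x}/\mathcal F_x$ in the symplectic space $\fa_\h/K_z$. Its image is isotropic because $f^*\sigma=0$. The dimensions of the two spaces satisfy
\begin{align*}
\dim T_{X/Z,x}/\mathcal F_x&=(\dim B-\dim Z)+(\dim S-\dim L)\ge\dim Y_\m-\dim Y_\h+\rho,\\
\dim\fa_\h/K_z&\le\dim\fa_\h/\fa_\m+\rho=\dim Q_\m-\dim Q_\h+\rho .
\end{align*}
The first dimension is at most half of the second, so $\rho\le\varepsilon(\m)-\varepsilon(\h)$. By \eqref{minimal}, $\m=\h$ and $\rho=0$. This says that $K_z=\fa_\h$.

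\smallskip
\textbf{Step 2.} \textit{The remaining components vanish.} Compactify $W^\circ$ so that, over a dense open subset of $Z$, it becomes a smooth family of normal crossings pairs. Along a general fibre we then have an exact sequence
\[
0\to T_z^*Z\otimes\mathcal O_{\overline W_z}\to\Omega^1_{\overline W}(\log)|_{\overline W_z}\to\Omega^1_{\overline W_z}(\log)\to0 .
\]
By Step 1, contracting $\sigma$ with local lifts of a vector $\xi\in T_zZ$ gives a well-defined logarithmic $1$-form $\sigma_\xi$ on $W_z$. Now let $S$ be a component of the fibre of $X^\circ$ over $z$. By generic smoothness, $\xi$ lifts to a tangent vector of $X^\circ$ at each point of $S$, so $\sigma_\xi$ pulls back to zero on $S$. The map $H_1(S,\Q)\to H_1(W_z,\Q)$ is surjective by Lemma \ref{full}. Hence $\sigma_\xi=0$.

Along $\overline W_z$ the form $\sigma$ is therefore a section of the trivial bundle $\Lambda^2T_z^*Z\otimes\mathcal O$, so it is constant. It vanishes at the points of $f(S)$, because $X^\circ\to Z$ is a submersion along $S$. Thus $\sigma=0$.
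\end{proof}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
Take $Q'=Q_\h$. The bundle $W\to Z$ gives an exact sequence $\h\to\g(W)\to\g(Z)\to0$. The composition $\h\to\g(W)\to\p$ is the inclusion, so $\g(W)=\g(Z)\times_{\p/\h}\p$.

The image of $f_*\colon\g(X)\to\g(W)$ surjects onto $\g(Z)$ and contains $\h$ by Lemma \ref{full}. So $f_*$ is surjective. Its kernel lies in $\fk(X)$, since $a$ factors through $W$. Propositions \ref{criterion} and \ref{two forms} now give
\begin{equation}\label{product}
\g(X)\simeq\g(Z)\times_{\p/\h}\p .
\end{equation}
The algebras $\g(Z)$, $\p$ and $\p/\h$ carry the quotient mixed Hodge structures of $\g(X)$, so this is an isomorphism of mixed Hodge structures.

In particular, $\fk(X)$ maps isomorphically onto the kernel of $\g(Z)\to\p/\h$. That kernel therefore lies in $W_{-2}$ and has no nonzero rational $(-1,-1)$-classes in $\Gr_{-2}$. Since $W_{-2}(\p/\h)$ is pure of type $(-1,-1)$, the kernel equals $\fk(Z)$. Hence $Q(Z)=Q_\h$. The two resulting maps $Z\to Q_\h$ agree on the image of $X$, so they coincide. Now (i) is \eqref{half}.

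For $r\ge3$ the surjection $\gamma_r\g(X)\to\gamma_r\g(Z)$ is injective, because $\gamma_r\g(X)\subseteq\fk(X)$. This proves (ii), and shows that \eqref{product} holds with $\g^s$ in place of $\g$ for $s\ge2$. By strictness, $D^s(X)$ is the universal cover of the fibre product in (iii). The deck group is the fibre product of the lattices. It contains the lattice $\G^s_\Z(X)$, necessarily with finite index. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The hypothesis says that $\varepsilon(\m)<0$ for $\m\ne\p$. So $\h=\p$, the variety $Z$ is a point, and $\g(X)=\p$ by \eqref{product}. The structure group of $Q\to\Alb(X)$ is a subtorus of $T$, because $[\p,\p]\subseteq U$. If $\alb^s$ is dominant for some $s\ge2$, then $X$ dominates $Q$ and all its quotients.
\end{proof}

\begin{ex}\label{sharp ex}
Let $E$ be an elliptic curve and $X=(E\setminus\{0\})^n$. Then $\g(X)$ is a product of $n$ free pronilpotent Lie algebras of rank two. The variety $Q(X)=\Alb^2(X)$ has dimension $2n$, and $\delta(X)=n$. Suppose that a morphism $X\to Z$ is injective on $\gamma_3\g(X)$. Its kernel on $\g(X)$ then centralises $\gamma_3\g(X)$, so it is zero. Thus the smooth locus of each component of a fibre has trivial image in $H_1(E^n,\Q)$, and so it is a point. Hence $\dim Z\ge\delta(X)$.
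\end{ex}

\section{The size of the tower}\label{size sec}

\subsection{Generic leaves}

Let $G$ be a semiabelian variety. Call a $k$-tuple of invariant $1$-forms \emph{generic} if its restriction to each connected algebraic subgroup $G'$ has rank $\min(k,\dim G')$. There are only countably many such subgroups, so generic tuples are dense among the $k$-tuples in any real form of $(\Lie G)^*$.

\begin{lemma}\label{dense}
Let $u\colon S\to G$ be a morphism from a smooth variety, and let $\lambda_1,\ldots,\lambda_k$ be generic. Suppose that, at a point $x$, the forms $u^*\lambda_i$ are independent and $du$ has rank greater than $k$. Then the germ $L$ at $x$ of the leaf of $u^*\lambda_1=\ldots=u^*\lambda_k=0$ is Zariski dense in $S$.
\end{lemma}
\begin{proof}
Let $S'$ be the smooth locus of the Zariski closure of $L$. Let $G'$ be the subgroup generated by differences of points of $u(S')$. Invariant $1$-forms on $G'$ pull back injectively to logarithmic forms on $S'$. Since $u$ is not constant on $L$, the $\lambda_i$ do not span $(\Lie G')^*$. By genericity they are independent on $G'$. Corollary \ref{AS cor}(ii) gives $\dim S'\ge\dim L+k=\dim S$.
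\end{proof}

Let $X$ be a normal variety. Its Albanese variety is an extension of $A$ by a torus $T_1$. Let $d$ and $d+e$ be the dimensions of the images of $X$ in $A$ and $\Alb(X)$, and put
\[
\delta_0=\dim A-d,\qquad\delta_1=\dim T_1-e .
\]
The two images have codimensions $\delta_0$ and $\delta_0+\delta_1$. The subspace $I^{1,1}=F^1\cap\overline{F^1}$ of $H^1(X,\C)$ is defined over $\R$ and restricts isomorphically to $(\Lie T_1)^*$. Dually, there is a splitting $H_1(X,\R)=V\oplus U_1$ into real Hodge structures of weights $-1$ and $-2$.

Take as base point a smooth point $x$ at which the maps to $A$ and $\Alb(X)$ have ranks $d$ and $d+e$. Choose:
\begin{itemize}
\item forms $\lambda_1,\ldots,\lambda_{d-1}$ on $A$ that are generic, with independent pull-backs at $x$;
\item real classes $\theta_1,\ldots,\theta_{e-1}\in I^{1,1}$, viewed as logarithmic forms, that are generic on $T_1$ and independent at $x$ on the fibre of $X\to A$.
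\end{itemize}
The first list is empty if $d\le1$, and the second if $e\le1$. Let $L_0$ be the germ at $x$ of the leaf of the $\lambda_i$, and $L\subseteq L_0$ that of all the chosen forms.

\emph{Both germs are Zariski dense in $X$.} For $L_0$ this is Lemma \ref{dense}. Near $x$, the germ $L_0$ is a union of pieces of fibres of $X\to A$, and $L$ meets each piece in a leaf of the $\theta_j$. Each fibre maps to a translate of $T_1$. By Lemma \ref{dense} again, the closure of $L$ contains all these pieces, and so it contains $L_0$.

\subsection{A Lefschetz theorem for the leaves}

Fix $s\ge3$. In the rest of this section $\g$ denotes the real Lie algebra $\g^s(X)\otimes\R$. Let $\n\subseteq\g$ be the common kernel of the classes $\lambda_i$, $\overline\lambda_i$ and $\theta_j$. It is a real mixed Hodge substructure and an ideal containing $[\g,\g]$. Its image in $H_1(X,\R)$ has the form $V'\oplus U'$, where
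\begin{equation}\label{generators}
\dim_\R V'\le2\delta_0+2,\qquad\dim_\R U'\le\delta_1+1 .
\end{equation}
The first inequality is strict if $d=0$, and the second if $e=0$.

\begin{prop}\label{lefschetz}
\begin{itemize}
\item[(i)] The Hodge types of $\n/[\n,\n]$ are among $(-1,0)$, $(0,-1)$, $(-1,-1)$.
\item[(ii)] The map $\Lambda^2V'\to U^{\tr}_\R$ induced by the bracket is surjective in type $(-1,-1)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $c$ be the number of chosen forms, and $N=\exp\n_\C$. The orbit $O=N/F^0N\subseteq D^s(X)$ is the preimage of the subspace of $\Lie\Alb(X)$ cut out by these forms. So it has codimension $c$ and contains the lift of $\alb^s(L)$. By Corollary \ref{AS cor}(i), applied to $X_{\reg}$, this lift is Zariski dense in $O$.

Let $\n'\subseteq\n_\C$ be the subalgebra generated by $F^{-1}\n$. By Griffiths transversality, the lift is tangent to the integrable $N$-invariant distribution $\n'/F^0\n$ on $O$. It therefore lies in the closed subvariety $\exp(\n')/F^0N$, and density forces $\n'=\n_\C$. Hence all types $(p,q)$ of $\n/[\n,\n]$ have $p\ge-1$. By Hodge symmetry, also $q\ge-1$.

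\smallskip
(ii) We may assume $d\ge1$, since otherwise $V=0$ and $U^{\tr}=0$. The bracket maps $\Lambda^2V$ onto $U^{\tr}_\R$, so $(U^{\tr})^*$ is a Hodge substructure of $H^2(A,\Q)$. Its elements become coboundaries on $\g(X)$, so they vanish in $H^2(X)$. Let $\overline X$ be a smooth projective compactification of $X_{\reg}$. The kernel of $H^2(\overline X)\to H^2(X_{\reg})$ is spanned by divisor classes, and $(U^{\tr})^*$ has no nonzero rational quotient of type $(1,1)$. So $(U^{\tr})^*$ maps to zero in $H^2(\overline X)$.

It suffices to show that a real $(1,1)$-form $h\in(U^{\tr}_\R)^*$ vanishing on $V'$ is zero. Write
\[
h=\sum_{i<d}(\lambda_i\wedge\overline\mu_i+\overline\lambda_i\wedge\mu_i),\qquad\mu_i\in H^0(A,\Omega^1).
\]
Let $\omega$ be the $(\dim X-d)$-th power of a K\"ahler form on $\overline X$. For each $i$,
\[
0=\int_{\overline X}h^2\wedge\omega\wedge\prod_{j\ne i}\lambda_j\wedge\overline\lambda_j .
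\]
This integral is a nonzero multiple of the squared $L^2$-norm of $\mu_i\wedge\lambda_1\wedge\ldots\wedge\lambda_{d-1}$. So this form is zero, and $\mu_i$ vanishes on $L_0$. By Corollary \ref{AS cor}(ii), $\mu_i$ is a linear combination of the $\lambda_j$. Thus $h=\sum_{i,j<d}h_{ij}\lambda_i\wedge\overline\lambda_j$.

Choose a form $\lambda_d$ on $A$ such that $\Phi=\lambda_1\wedge\ldots\wedge\lambda_d$ is nonzero on $\overline X$. Let $\Phi_i$ be this product with $\lambda_i$ omitted. Then
\[
0=\int_{\overline X}h\wedge\Phi_i\wedge\overline\Phi_j\wedge\omega=\pm h_{ij}\int_{\overline X}\Phi\wedge\overline\Phi\wedge\omega ,
\]
so $h=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Consider a graded Lie algebra with $2g$ generators of degree one and a single nonzero quadratic relation. The leading word of the relation consists of two distinct letters, so the enveloping algebra has Hilbert series $(1-2gt+t^2)^{-1}$. Hence the part of degree $r$ has dimension $\varphi_r(\Sigma_g)$, whatever the relation is (cf.\ \cite{Lab}).

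\smallskip
\textbf{Step 1.} \textit{Reduction.} The numbers $\varphi_r(\Sigma_g)$ are nondecreasing in $g$. By Theorem \ref{B} we may therefore replace $X$ by $Z$ and $\delta$ by $\delta(Z)$. Now $a$ is finite and $\dim Q\le2\delta$. By \eqref{reduced}, $\codim Y_\m<\delta$ for each nonzero Hodge ideal $\m$. If $\delta=0$, then $X$ is a point, so assume $\delta\ge1$. Take $s\ge r$, construct $\n$ as above, and put $b=\dim(V'\oplus U')$.

We claim that $b\le2\delta+2$, and that in case of equality $\p$ is abelian and either $U=0$ or $d,e\ge1$. If $U=0$, then $\p$ is abelian and $U'=0$, and the claim follows from \eqref{generators}. If $U\ne0$, then $\delta_0=\codim Y_U<\delta$. So
\[
b\le\delta_0+(\delta_0+\delta_1)+3\le(\delta-1)+\delta+3 .
\]
Equality forces $d,e\ge1$ and $\codim Y_{[\p,\p]}=\delta_0+\delta_1=\delta$, whence $[\p,\p]=0$.

\smallskip
\textbf{Step 2.} \textit{The case $b\le2\delta+1$.} Choose elements $x_i\in\n$, $u_i\in W_{-2}\n$ and $w_i\in[\g,\g]$ that lift bases of $V'$, $U'$ and $[\g,\g]/[\n,\n]$ respectively. Give them \emph{weights} $1,2,2$ and \emph{lengths} $1,1,2$, and extend both notions additively to Lie monomials. By Proposition \ref{lefschetz}(i), their symbols generate $\Gr^W\n$. The $u_i$ and $w_i$ together give a basis of $\Gr_{-2}\n/[V',V']$, which has type $(-1,-1)$ and embeds in $\Gr_{-2}\g/[V',V']$. By Proposition \ref{lefschetz}(ii), their total number is at most $\dim U\le\dim Q\le2\delta$.

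The space $W_{-r}\n$ contains $\gamma_r\g$ and is spanned by the monomials of weight at least $r$. A monomial of length greater than $r$ lies in $\gamma_{r+1}\g$. So $\varphi_r(X)$ is at most the dimension of the span of the monomials with
\[
\text{length}\le r\le\text{weight}.
\]
Let $\mathfrak f$ be the free graded Lie algebra on symbols $x_i,u_i'$ of degree one and $u_i'',w_i$ of degree two. Map it to $\n$, sending both $u_i'$ and $u_i''$ to $u_i$. Every monomial as above is the image of a monomial of degree exactly $r$. Thus $\varphi_r(X)\le\dim\mathfrak f_r$.

The algebra $\mathfrak f$ has at most $2\delta+1$ generators of degree one and at most $2\delta$ of degree two. Consider the Lie algebra
\[
\mathfrak s=\langle y,z_0,\ldots,z_{2\delta}\mid[y,z_0]=0\rangle .
\]
It is the semidirect product of $\R y$ with the free Lie algebra on $z_0$ and the elements $(\operatorname{ad}y)^kz_i$, where $1\le i\le2\delta$ and $k\ge0$. So $\mathfrak f$ embeds in $\mathfrak s$ as a graded subalgebra, and $\varphi_r(X)\le\dim\mathfrak s_r=\varphi_r(\Sigma_{\delta+1})$.

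\smallskip
\textbf{Step 3.} \textit{The case $b=2\delta+2$.} Here $\p$ is abelian, so $\Gr_{-2}[\g,\g]=U^{\tr}_\R$. By Proposition \ref{lefschetz}(i), the quotient $[\g,\g]/[\n,\n]$ has type $(-1,-1)$, and by (ii) it is zero. So $\n$ is generated by $2\delta+2$ elements. Each element of $\g$ acts on $\n$ as a derivation with values in $[\n,\n]$, hence $[\g,\gamma_k\n]\subseteq\gamma_{k+1}\n$. By induction, $\gamma_k\g=\gamma_k\n$ for all $k\ge2$.

It remains to find one nonzero quadratic relation in $\bigoplus_k\gamma_k\n/\gamma_{k+1}\n$. By subsection \ref{hodge subsec}, this means a nonzero element of $\Lambda^2(V'\oplus U')_\C$ annihilated by the kernel $R$ of the cup product on $H^1(X,\C)$.

Suppose first that $U=0$. Then $X$ is finite over $A$, so it is projective of dimension $d$. On a resolution of $X$, take the homology class Poincar\'e dual to $\prod_{i<d}\lambda_i\wedge\overline\lambda_i$. Its image in $H_2(A,\C)=\Lambda^2V_\C$ is annihilated by $R$. Its contractions with $\lambda_i$ and $\overline\lambda_i$ vanish for $i<d$, so it lies in $\Lambda^2V'_\C$. It is nonzero because it pairs nontrivially with $\lambda_d\wedge\overline\lambda_d$.

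Suppose now that $d,e\ge1$. Then the image of $T_xL$ in $\Lie\Alb(X)\simeq I^{-1,0}\oplus I^{-1,-1}$ is a plane contained in $(V'\oplus U')_\C$. Let $t,t'$ be a basis of this plane. The space $R$ is the sum of its Deligne components, and only those in $F^2R$ can pair nontrivially with $t\wedge t'$. An element of $F^2R$ defines a logarithmic $2$-form on $X_{\reg}$ with zero cohomology class, which vanishes identically. So $t\wedge t'$ is the required relation.

\smallskip
\textbf{Step 4.} \textit{Sharpness.} Let $X$ be a smooth projective curve of genus $\delta+1$ whose Jacobian has Picard number one; a very general curve has this property. Then $\Gr_{-2}\g(X)$ is the quotient of $\Lambda^2H_1(X,\Q)$ by its only line of Hodge classes. So $U=0$, the variety $Q(X)$ is the Jacobian, and $\delta(X)=\delta$. \qed

\section{Nilpotent fundamental groups}\label{nilp sec}

\begin{proof}[Proof of Corollary \ref{D}]
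\textbf{Step 1.} \textit{Existence of the bound.} Let $\g(X)$ be nilpotent, and let $Z$ be as in Theorem \ref{B}. Then $\g(Z)$ is nilpotent, and the class of $\g(X)$ is at most the larger of $2$ and the class of $\g(Z)$. Moreover,
\[
b_1(Z)\le2\dim Q(Z)\le4\delta(X).
\]
The Deligne splitting grades $\g(Z)_\C$ by minus the weight. By (H1), this algebra has at most $4\delta(X)$ generators, of degrees $1$ and $2$. The weights of $H^2(Z)$ are at most $4$, so by (H2) its relations have degrees at most $4$.

For given $\delta$ there are finitely many possibilities for the free graded Lie algebra $\mathfrak f$ on these generators. Fix one. The graded subspaces $R\subseteq\mathfrak f_{\le4}$ are parametrised by a finite union of products of Grassmannians. For $w\ge2$, let $O_w$ be the set of those $R$ for which $\mathfrak f/(R)$ vanishes in degrees $w$ and $w+1$. This is a Zariski open condition. It is equivalent to vanishing in all degrees $\ge w$, since the generators have degrees at most two. The ascending chain $O_2\subseteq O_3\subseteq\ldots$ stabilises at some $O_{w_0}$, because the parameter space is Noetherian. Every nilpotent $\mathfrak f/(R)$ therefore has class less than $w_0$.

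\smallskip
\textbf{Step 2.} \textit{The case $\delta(X)\le1$.} Either $Z$ is a point, or it is a smooth curve with $\dim Q(Z)=2$. A smooth curve with abelian fundamental group has $\dim Q\le1$, and every other smooth curve has a non-nilpotent Malcev completion. So $Z$ is a point, and $\g(X)=\p$ has class at most two.

\smallskip
\textbf{Step 3.} \textit{Class three occurs for $\delta=2$.} Polevoy and Rogov \cite{PR} construct a smooth affine surface with a birational morphism to an abelian surface. Its fundamental group is virtually nilpotent, of Hirsch length $8$ and rational class $3$. Let $X$ be a finite \'etale cover with nilpotent fundamental group. Then $\g=\g(X)$ has dimension $8$ and class $3$. Also $\dim\Gr_{-1}\g\ge4$ and $\dim a(X)=2$.

We claim that $\dim\fk\ge2$. Otherwise $\fk=W_{-3}\g=\gamma_3\g$ is a central line. It has even weight, so $\Gr_{-3}\g=0$. In $\Gr^W\g$ the subspace $[\Gr_{-1},\Gr_{-1}]$ then commutes with $\Gr_{-1}$, and also with $\Gr_{-2}$ by the Jacobi identity. So the derived algebra of $\Gr^W\g$ is central. This is impossible, since $\Gr^W\g_\C\simeq\g_\C$ has class $3$.

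Consequently $\dim Q(X)=8-\dim\fk-\frac12\dim\Gr_{-1}\g\le4$, and $\delta(X)\le2$. By Step 2, $\delta(X)=2$.
\end{proof}

\section{Conclusion}\label{conclusion}

Two questions are left open by our results.

\medskip
\textbf{1. The nilpotency class.} The Noetherian argument in Section \ref{nilp sec} is not effective.

\begin{q}
What is the smallest function $c$ for which Corollary \ref{D} holds? Is $c(2)=3$, and does $c$ grow at most linearly?
\end{q}

\textbf{2. The extremal varieties.} Theorem \ref{A} determines the largest possible value of each $\varphi_r(X)$, $r\ge3$, for a given $\delta(X)$. It does not describe the varieties that attain it.

\begin{q}
Suppose that $\delta=\delta(X)\ge1$ and $\varphi_3(X)=\varphi_3(\Sigma_{\delta+1})$. Does $X$ admit a dominant morphism to a projective curve of genus $\delta+1$?
\end{q}

\end{document}
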